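# A short proof of the Fermi golden rule theorem for Pauli–Fierz Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golénia proved that, for a finite-level atom weakly coupled to a massless Bose field, the Fermi golden rule removes an embedded eigenvalue and yields a limiting absorption principle near it. We give a short, self-contained proof under weaker hypotheses. Absence of eigenvalues follows from Hardy's inequality. The resolvent bounds and their continuity follow from one flux identity for a first-order operator on the line. No Mourre theory, virial theorem or differential inequality is used. We also show by examples that the printed statements need two corrections. In particular, the Hölder continuity asserted there is false under the stated hypotheses. We prove a valid modulus of continuity in its place.

## 1. Introduction

### 1.1 The model

Let $K$ be a self-adjoint operator on a finite-dimensional Hilbert space $\mathcal K$. In polar coordinates the one-boson space $L^2(\mathbb R^d)$ becomes $\mathfrak h=L^2(\mathbb R_+,dr;\mathfrak g)$, where $\mathfrak g=L^2(S^{d-1})$.

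A form factor is a linear map $\alpha:\mathcal K\to\mathcal K\otimes\mathfrak h$. We regard it as an $L^2$ function of $r$ with values in the maps $\mathcal K\to\mathcal K\otimes\mathfrak g$, equipped with the Hilbert–Schmidt norm. We extend it by zero to $r<0$. All function spaces are vector-valued. On $\mathcal H=\mathcal K\otimes\Gamma(\mathfrak h)$ put
$$
H_\lambda=K+\mathrm d\Gamma(r)+\lambda\phi(\alpha),\qquad \phi(\alpha)=a(\alpha)+a^*(\alpha),\qquad R_\lambda(z)=(H_\lambda-z)^{-1}.
$$
The customary factor $2^{-1/2}$ has been absorbed into $\lambda$. The number operator is $N$, and inner products are antilinear in the first argument.

We always assume $\alpha\in H^1_0(\mathbb R_+)$. Hardy's inequality then gives $r^{-1/2}\alpha\in L^2$. By the standard relative bound, $H_\lambda$ is self-adjoint on $D(H_0)$. The space $\mathcal D$ of vectors in $D(H_0)$ with finitely many bosons is a core.

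The *Fermi golden rule* holds at an eigenvalue $k$ of $K$ if
$$
\limsup_{\varepsilon\downarrow0}\ \varepsilon\,\|(K+r-k-i\varepsilon)^{-1}\alpha\xi\|^2>0\qquad\text{for all }0\ne\xi\in\ker(K-k).\tag{FGR}
$$
This follows from the hypothesis in [G], which asks for a positive limit.

Let $b$ be the square root of the Dirichlet Laplacian in $r$, and set
$$
P_s=(1+\mathrm d\Gamma(b))^{-s}(N+1)^{1/2}.
$$
Since $P_s$ is unbounded, $P_s^*R_\lambda(z)P_s$ is initially understood as a form on vectors with finitely many bosons.

### 1.2 Previous results

Golénia [G] uses the following hypotheses.

- **(I0)** $r^{-1/2}\alpha\in L^2$.
- **(I1a)** $\alpha\in H^1_0(\mathbb R_+)$ and $r^{-1/2}\alpha'\in L^2$.
- **(I1b)** $r^{-a}\alpha\in L^2$ for some $a>1$.
- **(I2)** $\alpha$ lies in the closure of $C_c^\infty(\mathbb R_+)$ in the Besov space $B^1_{2,1}(\mathbb R_+)$.

Let $I$ be an open interval containing exactly one eigenvalue of $K$, at which the golden rule holds, and let $\lambda\ne0$ be small. Theorem 1.1 of [G] states that $H_\lambda$ has no eigenvalue in $I$ under (I0), (I1a) and (I1b). Theorem 1.2 states that, under (I0), (I1a) and (I2), $H_\lambda$ has neither eigenvalues nor singular continuous spectrum in $I$. It also states that, for $1/2<s\le1$, the limits $P_s^*R_\lambda(E\pm i0)P_s$ exist in norm, locally uniformly in $E\in I$, and are Hölder continuous of order $s-1/2$.

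The proof in [G] uses a non-self-adjoint conjugate operator, a finite-rank correction of it, an approximating sequence for the virial theorem, and a Mourre estimate with three small parameters. It then invokes the singular Mourre theory of Skibsted [Sk] and Georgescu–Gérard–Møller [GGM].

Earlier, Bach–Fröhlich–Sigal–Soffer [BFSS] treated a different class of form factors. Dereziński and Jakšić [DJ] treated $\alpha\in H_0^\nu$ with $\nu>1$, using weights without the factor $(N+1)^{1/2}$. They combined the Feshbach formula with Mourre theory on the complement of the vacuum. Later work covers arbitrary coupling by singular Mourre theory with two commutators [FMS, M], and relaxation to the ground state by cluster expansions [DK]. I know of no other proof of the limiting absorption principle under (I2).

### 1.3 Results

Throughout, $L$ ranges over $1,2,4,8,\dots$. Put
$$
\hat\alpha(x)=(2\pi)^{-1/2}\int e^{irx}\alpha(r)\,dr,\qquad m_L=\|1_{D_L}\hat\alpha\|,
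$$
where $D_1=\{|x|\le1\}$ and $D_L=\{L/2<|x|\le L\}$ for $L\geq 2$. Hypothesis (I2) implies
$$
\sum_L L\,m_L<\infty.\tag{B}
$$
This is a standard fact about Besov spaces, and §5 contains a proof.

Let $\Lambda\subset\mathbb R$ be a closed set such that (FGR) holds at every eigenvalue of $K$ in $\Lambda$.

**Theorem A.** *If $\alpha\in H_0^1(\mathbb R_+)$, there is $\lambda_0>0$ such that $H_\lambda$ has no eigenvalue in $\Lambda$ for $0<|\lambda|<\lambda_0$.*

**Theorem B.** *Assume (B), and put*
$$
\rho_s(\delta)=\delta^{s-1/2}+\sum_L L\,m_L\min(1,L\delta).
$$
*There is $\lambda_0>0$ such that, for $0<|\lambda|<\lambda_0$, $\ 1/2<s\le1$ and $z,z'\in\Lambda+i(0,\infty)$,*
$$
\|P_s^*R_\lambda(z)P_s\|\le C_s\lambda^{-2},\qquad
\|P_s^*(R_\lambda(z)-R_\lambda(z'))P_s\|\le C_s\lambda^{-4}\rho_s(|z-z'|).\tag{1}
$$
*Consequently:*

1. *The spectrum of $H_\lambda$ in the interior of $\Lambda$ is purely absolutely continuous.*
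2. *The limits $P_s^*R_\lambda(E\pm i0)P_s$ exist in norm, uniformly in $E\in\Lambda$, and are norm continuous.*
3. *They are Hölder continuous of order $s-1/2$ if $m_L=O(L^{-s-1/2})$, for example if $\alpha\in H^{s+1/2}(\mathbb R)$.*

Taking $\Lambda=\overline I$ gives both theorems of [G], with the same weights. Neither (I1b) nor the second half of (I1a) is needed. Our statements are more restrictive than the printed ones at two points, and §6 shows that the printed versions are false at both.

- **Endpoints.** The closure $\overline I$, and not just $I$, must avoid the other eigenvalues of $K$, unless (FGR) holds there too. Theorem 6.2 of [G], from which the two theorems are deduced, already assumes that $\overline I$ avoids them.
- **Hölder continuity.** Even all four hypotheses together imply no Hölder exponent. In [G] the exponent is taken from a theorem of [GGM] proved for two commutators, which corresponds to $\alpha\in H^2_0$. Assertion 3 covers that case.

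### 1.4 What is new

The main contribution is the proof, which occupies §§2–4. Its new ingredients are the Hardy argument of §2 and the flux lemma of §3. The weaker hypotheses, the modulus $\rho_s$ and the counterexample to Hölder continuity are by-products.

The pull-through formula used in §2 is classical. Removing the vacuum by the Feshbach formula is the strategy of [DJ]. Adding negative frequencies comes from [JP, DJ]. The flux lemma is related to the one-dimensional estimate underlying Agmon–Hörmander theory [AH], and to the energy-estimate proofs of the limiting absorption principle in regular Mourre theory [GJ, Ge]. Deducing continuity of a resolvent from one-sided estimates is also a familiar idea; see for example [AIIS].

Besides the spectral theorem and elementary Fock space estimates, §§2–4 use four textbook facts.

- *Hardy's inequality.* If $\beta\in H^1(\mathbb R)$ and $\beta(r_0)=0$, then $\|\beta/(r-r_0)\|\le2\|\beta'\|$.
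- *The Heinz–Kato interpolation inequality* [K]. If $S,T\ge0$ are self-adjoint, $U$ is a contraction and $\|SUf\|\le\|Tf\|$ on $D(T)$, then $\|S^\theta Uf\|\le\|T^\theta f\|$ for $0\le\theta\le1$.
- Convergence of self-adjoint operators on a common core implies strong resolvent convergence [RS, Theorem VIII.25].
- If $\langle f,(H-z)^{-1}f\rangle$ is bounded on $I+i(0,1)$ for each $f$ in a dense set, then $H$ is purely absolutely continuous on the open interval $I$ [RS, Theorems XIII.19–20].

## 2. Proof of Theorem A

**Step 1: two bounds on eigenvectors.** Let $H_\lambda\psi=E\psi$ with $\|\psi\|=1$ and $\lambda\ne0$. We claim that, for every $\varepsilon>0$,
$$
\|N^{1/2}\psi\|\le2|\lambda|\,\|\alpha'\|,\qquad
\int_0^\infty\|(H_\lambda+r-E-i\varepsilon)^{-1}\alpha(r)\psi\|^2\,dr\le4\|\alpha'\|^2.\tag{2}
$$
Here $\alpha(r)$ acts on the atomic factor, so $\alpha(r)\psi\in\mathfrak g\otimes\mathcal H$.

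Define $U(r)\in\mathfrak g\otimes\mathcal H$ by freezing the first radial variable:
$$
U(r)^{(n)}=\sqrt{n+1}\,\psi^{(n+1)}(r,\cdot).
$$
Then $\int r\|U(r)\|^2dr=\langle\psi,\mathrm d\Gamma(r)\psi\rangle<\infty$. Also $\int\|U(r)\|^2dr=\|N^{1/2}\psi\|^2$, which may a priori be infinite.

Freezing the same variable in the eigenvalue equation gives the pull-through formula
$$
(H_\lambda+r-E)U(r)=-\lambda\beta(r),\qquad\beta(r):=\alpha(r)\psi,
$$
for almost every $r>0$. Indeed, the formula holds in each boson sector. It therefore holds weakly against the core $\mathcal D$, and hence as an operator equation.

By the spectral theorem, identify $\mathfrak g\otimes\mathcal H$ with a space $L^2(X)$ on which $H_\lambda$ is multiplication by a function $h$. For almost every $q\in X$, the function $\beta(\cdot,q)$ belongs to $H^1(\mathbb R)$ and vanishes on $(-\infty,0]$. Moreover $U(\cdot,q)\in L^2(r\,dr)$, and
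$$
U(r,q)=-\lambda\,\frac{\beta(r,q)}{r-r_0},\qquad r_0=E-h(q).
$$
It follows that $\beta(r_0,q)=0$. This is clear if $r_0\le0$. If $r_0>0$, it holds because $U(\cdot,q)$ is square integrable near $r_0$. Hardy's inequality now gives
$$
\int\frac{|\beta(r,q)|^2}{(r-r_0)^2}\,dr\le4\int|\partial_r\beta(r,q)|^2\,dr.
$$
Integrating over $X$ proves both bounds in (2).

**Step 2: the limit $\lambda\to0$.** Suppose the theorem fails. Then there are $0\ne\lambda_n\to0$ and unit eigenvectors $\psi_n$ of $H_{\lambda_n}$ with eigenvalues $E_n\in\Lambda$.

By the first bound in (2), a subsequence converges to $\xi\otimes\Omega$, where $\Omega$ is the vacuum and $\|\xi\|=1$. The vacuum component of the eigenvalue equation reads
$$
(K-E_n)\psi_n^{(0)}=-\lambda_n\alpha^*\psi_n^{(1)}\longrightarrow0.
$$
Hence $E_n\to k\in\Lambda$ and $K\xi=k\xi$.

Since $H_{\lambda_n}\to H_0$ in the strong resolvent sense, Fatou's lemma and the second bound in (2) give
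$$
\|(K+r-k-i\varepsilon)^{-1}\alpha\xi\|^2\le4\|\alpha'\|^2\qquad\text{for all }\varepsilon>0.
$$
This contradicts (FGR). ∎

## 3. A flux lemma on the line

After a Fourier transform in $r$, each boson moves along a line at unit speed. The sum $t$ of the boson positions therefore moves at speed $N$. Emitting or absorbing a boson at $x$ changes $t$ by $\pm x$. This leads to the following setting.

Let $\mathcal M$ be a separable Hilbert space with norm $|\cdot|$. Let $K$ and $N\ge1$ be bounded self-adjoint operators on it. On $L^2(\mathbb R;\mathcal M)$ consider
$$
T=-iN\partial_t+K+\sum_LV_L,\qquad D(T)=H^1(\mathbb R;\mathcal M),
$$
where the $V_L$ are bounded and self-adjoint, and satisfy:

- **(V1)** $\langle u,V_Lv\rangle=0$ if $u$ and $v$ are supported in intervals at distance at least $L$.
- **(V2)** $|\langle u,V_Lv\rangle|\le c_L\big(\|N^{1/2}u\|\,\|v\|+\|u\|\,\|N^{1/2}v\|\big)$, where $\sum_LLc_L\le1/8$.

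The operator $T$ is self-adjoint, being a bounded perturbation of $-iN\partial_t$. Write $\langle t\rangle=(1+t^2)^{1/2}$ and, for $y>0$,
$$
L_y=\min(L,1/y),\qquad\eta(y)=y^{s-3/2}+\sum_Lc_LL^{1/2}L_y^{3/2}.
$$

**Lemma 1.** *Let $1/2<s\le1$ and $y=\operatorname{Im}z>0$. If $\|\langle t\rangle^sN^{-1/2}f\|\le1$ and $\|\langle t\rangle^sN^{-1/2}g\|\le1$, then*
$$
|\langle g,(T-z)^{-1}f\rangle|\le C,\qquad|\langle g,(T-z)^{-2}f\rangle|\le C\eta(y),
$$
*where $C$ depends only on $s$.*

**Proof.** Put $F(t)=\int_{-\infty}^t|N^{-1/2}f|$. By Cauchy–Schwarz,
$$
\sup F\le C,\qquad F(t)\le C|t|^{1/2-s}\quad(t<0).
$$

*The flux identity.* Let $u=(T-z)^{-1}f$. For fixed $t$, write $u_-=1_{(-\infty,t)}u$ and $u_+=u-u_-$. Pair the equation $(T-z)u=f$ with $u_-$ and take imaginary parts. The terms $\langle u_-,Ku\rangle$ and $\langle u_-,V_Lu_-\rangle$ are real, so
$$
Q(t):=|N^{1/2}u(t)|^2+2y\|u_-\|^2=-2\operatorname{Im}\langle u_-,f\rangle+2\sum_L\operatorname{Im}\langle u_-,V_Lu_+\rangle.\tag{3}
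$$

Let $\mu(t)=\sup_{t'\le t}Q(t')^{1/2}$. This function is nondecreasing, and it is bounded because $u\in H^1$. The definition of $Q$ gives, for all $t$,
$$
\|N^{1/2}1_{(t-L,t)}u\|\le L^{1/2}\mu(t),\qquad\|1_{(t-L,t)}u\|\le L_y^{1/2}\mu(t).
$$
By (V1), only the parts of $u$ in $(t-L,t)$ and $(t,t+L)$ contribute to $\langle u_-,V_Lu_+\rangle$. Thus (3) and (V2) give
$$
Q(t)\le\mu(t)\Big(2F(t)+\sum_Lw_L\,\mu(t+L)\Big),\qquad w_L=4c_L(LL_y)^{1/2}.
$$
The right side is nondecreasing in $t$, so it also bounds $\mu(t)^2$. Therefore
$$
\mu(t)\le2F(t)+\sum_Lw_L\,\mu(t+L),\qquad\text{with }\sum_Lw_L\le\tfrac12.\tag{4}
$$

*First bound: take the supremum in (4).* This gives $\sup\mu\le4\sup F\le C$. Hence
$$
|\langle g,u\rangle|\le\sup\mu\cdot\int|N^{-1/2}g|\le C.
$$

*Second bound: integrate (4).* Let $Z=\int_{-1/y}^0\mu$. Since $0\le\mu\le C$,
$$
\int_{-1/y}^0\mu(t+L)\,dt\le Z+CL_y.
$$
Integrating (4) over $(-1/y,0)$ therefore gives
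$$
Z\le Cy^{s-3/2}+\tfrac12Z+C\sum_Lw_LL_y,
$$
and so $Z\le C\eta(y)$.

Now let $v=(T-\bar z)^{-1}g$, so that $\langle g,(T-z)^{-2}f\rangle=\langle v,u\rangle$. Reflect $t$ in the equation for $v$ and multiply by $-1$. Then $v(-t)$ solves an equation of the same form as that for $u$, with spectral parameter $-\bar z$ and the same constants $c_L$. All the estimates above apply to it. In particular $\sup|v|\le C$ and $\|v\|\le Cy^{-1/2}$.

Splitting the integral at $-1/y$, we obtain
$$
\int_{-\infty}^0|v|\,|u|\le CZ+\|v\|\,\|1_{(-\infty,-1/y)}u\|\le CZ+Cy^{-1}\mu(-1/y)\le 2CZ.
$$
The last step uses the monotonicity of $\mu$. The integral over $(0,\infty)$ is bounded in the same way, after reflecting and exchanging the roles of $u$ and $v$. ∎

## 4. Proof of Theorem B

### Step 1: the resolvent on the complement of the vacuum

The map $j:f\mapsto\hat f$ is an isometry from $\mathfrak h$ into $L^2(\mathbb R;\mathfrak g)$. It carries multiplication by $r$ to $-i\partial_x$. Let $J=1\otimes\Gamma(j)$.

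On the $n$-boson sector of $\mathcal K\otimes\Gamma(L^2(\mathbb R;\mathfrak g))$ put $t=x_1+\dots+x_n$, with $t=0$ on the vacuum. For $f\in\mathcal H$ define
$$
\|f\|_s=\|\langle t\rangle^s(N+1)^{-1/2}Jf\|\in[0,\infty].
$$

Split $\mathcal H=\mathcal K\oplus\mathcal H^\perp$ into the vacuum sector and its complement. Then
$$
H_\lambda=\begin{pmatrix}K&\lambda\alpha^*\\ \lambda\alpha&H_\lambda^\perp\end{pmatrix}.
$$
The off-diagonal entries are bounded, so $H_\lambda^\perp$ is self-adjoint with core $\mathcal D\cap\mathcal H^\perp$. Let $R_\lambda^\perp(z)$ be its resolvent.

**Lemma 2.** *Let $|\lambda|\le1$ and $|\lambda|\sum_LLm_L\le1/8$. Let $f,g\in\mathcal H^\perp$ with $\|f\|_s,\|g\|_s\le1$. Then, for $z,z'$ in the upper half-plane,*
$$
|\langle g,R_\lambda^\perp(z)f\rangle|\le C_s,\qquad
|\langle g,(R_\lambda^\perp(z)-R_\lambda^\perp(z'))f\rangle|\le C_s\rho_s(|z-z'|).
$$

**Proof.** Let $\Pi_\ell=1_{[1,\ell]}(N)$. As $\ell\to\infty$, the operators $\Pi_\ell H_\lambda\Pi_\ell$ converge to $H_\lambda^\perp$ on $\mathcal D\cap\mathcal H^\perp$, hence in the strong resolvent sense. Also $\Pi_\ell$ does not increase $\|\cdot\|_s$. It thus suffices to prove the bounds for $\Pi_\ell H_\lambda\Pi_\ell$ on $\operatorname{Ran}\Pi_\ell$, uniformly in $\ell$.

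The isometry $J$ intertwines this operator with
$$
T=\Pi_\ell\big(K+\mathrm d\Gamma(-i\partial_x)+\lambda\phi(\hat\alpha)\big)\Pi_\ell,
$$
so it also intertwines their resolvents.

In the $n$-boson sector, write $x=(t/n)(1,\dots,1)+x^\perp$ with $\sum_ix_i^\perp=0$. Permutations of the bosons leave $t$ fixed. The sector therefore has the form $L^2(\mathbb R,dt;\mathcal M_n)$, and on it $\sum_i\partial_{x_i}=n\partial_t$. With $\mathcal M=\mathcal M_1\oplus\dots\oplus\mathcal M_\ell$ we get
$$
T=-iN\partial_t+K+\sum_LV_L,\qquad V_L=\lambda\,\Pi_\ell\,\phi(1_{D_L}\hat\alpha)\,\Pi_\ell.
$$
The operator $V_L$ creates or annihilates a boson with $|x|\le L$, which gives (V1). The elementary bound $\|a(\beta)u\|\le\|\beta\|\,\|N^{1/2}u\|$ gives (V2) with $c_L=|\lambda|m_L$.

Since $N+1\le2N$ here, Lemma 1 applies to $G(z)=\langle Jg,(T-z)^{-1}Jf\rangle$. It gives $|G(z)|\le C$ and $|G'(z)|\le C\eta(\operatorname{Im}z)$.

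Let $\delta=|z-z'|$, and integrate $G'$ along the polygonal path $z,\ z+i\delta,\ z'+i\delta,\ z'$. Since $\eta$ is decreasing,
$$
|G(z)-G(z')|\le3C\int_0^\delta\eta(y)\,dy\le C'\rho_s(\delta).
$$
The last inequality uses $\int_0^\delta L_y^{3/2}dy\le\min(\delta L^{3/2},3L^{1/2})$. ∎

### Step 2: the vacuum sector

Define operators on the finite-dimensional space $\mathcal K$ by
$$
\Sigma_\lambda(z)=\alpha^*R_\lambda^\perp(z)\alpha,\qquad S_\lambda(z)=K-z-\lambda^2\Sigma_\lambda(z).
$$
Since $\alpha\in H^1(\mathbb R)$, we have $\|\alpha\xi\|_s\le C\|\xi\|$ for $s\le1$. By Lemma 2, $\Sigma_\lambda$ is bounded and has modulus of continuity $C\rho_s$, uniformly for small $\lambda$. Note that $\rho_s$ is increasing, and that $\rho_s(\delta)\to0$ as $\delta\to0$ by (B) and dominated convergence.

We claim that there are $C,\lambda_0>0$ such that
$$
\|S_\lambda(z)^{-1}\|\le C\lambda^{-2}\qquad\text{for }0<|\lambda|<\lambda_0,\ z\in\Lambda+i(0,\infty).\tag{5}
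$$
Otherwise there are $0\ne\lambda_n\to0$, points $z_n\in\Lambda+i(0,\infty)$ and unit vectors $\xi_n$ with $\|S_{\lambda_n}(z_n)\xi_n\|=o(\lambda_n^2)$. Then $(K-z_n)\xi_n\to0$. Along a subsequence, $\xi_n\to\xi$ and $z_n\to k\in\Lambda$, with $K\xi=k\xi$.

Taking the imaginary part of $\langle\xi_n,S_{\lambda_n}(z_n)\xi_n\rangle$ gives
$$
\operatorname{Im}z_n+\lambda_n^2\operatorname{Im}\langle\xi_n,\Sigma_{\lambda_n}(z_n)\xi_n\rangle=o(\lambda_n^2).
$$
Both terms on the left are nonnegative, so $\operatorname{Im}\langle\xi_n,\Sigma_{\lambda_n}(z_n)\xi_n\rangle\to0$. For each $\varepsilon>0$, strong resolvent convergence and the uniform modulus of continuity now yield
$$
\varepsilon\|(K+r-k-i\varepsilon)^{-1}\alpha\xi\|^2
=\lim_n\operatorname{Im}\langle\xi_n,\Sigma_{\lambda_n}(k+i\varepsilon)\xi_n\rangle\le C\rho_1(2\varepsilon).
$$
This contradicts (FGR) and proves (5).

Write $f=f_0\oplus f_\perp$ and $g=g_0\oplus g_\perp$. Solving the $2\times2$ block system gives the Feshbach formula
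$$
\langle g,R_\lambda(z)f\rangle=\langle g_\perp,R_\lambda^\perp(z)f_\perp\rangle
+\Big\langle g_0-\lambda\alpha^*R_\lambda^\perp(z)^*g_\perp,\ S_\lambda(z)^{-1}\big(f_0-\lambda\alpha^*R_\lambda^\perp(z)f_\perp\big)\Big\rangle.
$$
Lemma 2 controls each occurrence of $R_\lambda^\perp$. The factor $S_\lambda^{-1}$ has modulus of continuity $C\lambda^{-4}\rho_s$. For $|z-z'|\le1$ this follows from (5) and
$$
S_\lambda(z)^{-1}-S_\lambda(z')^{-1}=S_\lambda(z)^{-1}\big(S_\lambda(z')-S_\lambda(z)\big)S_\lambda(z')^{-1}.
$$
For $|z-z'|>1$, the bound (5) alone suffices. Hence, for $\|f\|_s,\|g\|_s\le1$,
$$
|\langle g,R_\lambda(z)f\rangle|\le C\lambda^{-2},\qquad
|\langle g,(R_\lambda(z)-R_\lambda(z'))f\rangle|\le C\lambda^{-4}\rho_s(|z-z'|).\tag{6}
$$

### Step 3: the weights

To deduce (1) from (6), it remains to check that $\|P_sf\|_s\le\|f\|$.

For $f\in D(b)=H_0^1$ we have $\||x|jf\|=\|f'\|=\|bf\|$. By Heinz–Kato, the form inequality $j^*|x|^pj\le b^p$ holds for $p=0,1,2$. Tensor products preserve these inequalities between nonnegative forms. Expanding the square $(1+\sum_i|x_i|)^2$ and comparing term by term gives
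$$
\|(1+\mathrm d\Gamma(|x|))Jf\|\le\|(1+\mathrm d\Gamma(b))f\|.
$$
Since $\langle t\rangle\le1+\sum_i|x_i|$, a second use of Heinz–Kato gives $\|\langle t\rangle^sJf\|\le\|(1+\mathrm d\Gamma(b))^sf\|$. All these operators preserve the boson number, so $\|P_sf\|_s\le\|f\|$. This proves (1).

Assertion 1 follows because $P_s$ has dense range. Assertion 2 follows from $\rho_s(0+)=0$, taking adjoints for the lower half-plane. If $m_L=O(L^{-s-1/2})$, then summing separately over $L\le1/\delta$ and $L>1/\delta$ gives $\rho_s(\delta)=O(\delta^{s-1/2})$. This is assertion 3. ∎

## 5. Hypothesis (I2) implies (B)

Under (I2), $\alpha(0)=0$ and $\alpha|_{\mathbb R_+}$ is the restriction of an element of $B^1_{2,1}(\mathbb R)$. By the dyadic description of that space, $\alpha=\sum_Mf_M$ on $\mathbb R_+$. Here $M=1,2,4,\dots$, each $\hat f_M$ is supported in $[-M,M]$, and $\sum_MM\|f_M\|<\infty$.

Since $\alpha(0)=0$, the derivative of the zero extension of $\alpha$ is $\sum_M1_{r>0}f_M'$. Integrating by parts in either direction,
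$$
G_M(x):=\int_0^\infty e^{irx}f_M'\,dr=-f_M(0)-ix\int_0^\infty e^{irx}f_M\,dr=\frac ix\Big(f_M'(0)+\int_0^\infty e^{irx}f_M''\,dr\Big).
$$
The Fourier support of $f_M$ gives
$$
|f_M(0)|\le M^{1/2}\|f_M\|,\qquad|f_M'(0)|\le M^{3/2}\|f_M\|,\qquad\|f_M''\|\le M^2\|f_M\|.
$$
Use the first expression for $G_M$ when $L\le M$, and the second when $L>M$. By Plancherel's theorem,
$$
\|1_{D_L}G_M\|\le C\min(L/M,M/L)^{1/2}\,M\|f_M\|.
$$
Summing over $L$ and $M$ gives $\sum_L\|1_{D_L}x\hat\alpha\|<\infty$, which implies (B). ∎

## 6. Why the two corrections are necessary

This section is not used in the proofs above.

### 6.1 Endpoints

Take a system satisfying all the hypotheses at $k$, and an interval $I=(k-\delta,k')$ around $k$ whose closure contains no other eigenvalue of $K$. Add a level $e'$ of energy $k'$, with $\alpha e'=e'\otimes w$ for some $0\ne w\in C_c^\infty(\mathbb R_+;\mathfrak g)$.

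The hypotheses still hold, and $k$ is still the only eigenvalue of $K$ in $I$. Completing the square shows that the new block has the eigenvalue $k'-\lambda^2\|r^{-1/2}w\|^2$. It lies in $I$ for all small $\lambda\ne0$.

### 6.2 Hölder continuity

**Proposition C.** *For every $\theta\in(0,1)$ there is a system satisfying (I0), (I1a), (I1b), (I2) and the golden rule at an eigenvalue $k$, with the following property. For all small $\lambda\ne0$ and all $s\in(1/2,1]$, the map $E\mapsto P_s^*R_\lambda(E+i0)P_s$ is not Hölder continuous of order $\theta$ on any neighbourhood of $k$.*

**Proof.** *The system.* Choose $\gamma>1/2$ with $2\gamma-1<\theta$. Let $\chi\in C_c^\infty(-1,1)$ be even, nonnegative and equal to $1$ on $[-\frac12,\frac12]$. Put $v(p)=|p|^\gamma\chi(p)$.

Let $K$ have orthonormal eigenvectors $e_0,\dots,e_4$ with eigenvalues $0,1,2,3,\frac32$. For orthonormal $Y_1,Y_2\in\mathfrak g$, set $\alpha e_0=\alpha e_4=0$ and
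$$
\alpha e_1=e_0\otimes v(r-1)Y_1,\qquad\alpha e_2=e_0\otimes v(r-2)Y_2,\qquad\alpha e_3=e_4\otimes v(r-1)Y_1.
$$
Then $\alpha$ has compact support in $(0,\infty)$ and belongs to $H^\nu$ for $1<\nu<\gamma+\frac12$. So all four regularity hypotheses hold. At $k=3$ the expression in (FGR) converges to $\pi v(\frac12)^2>0$.

*An invariant subspace.* On $\mathbb Ce\oplus L^2(-1,1)$ define the Friedrichs operator
$$
h(c,u)=\big(\lambda\langle v,u\rangle,\ pu+\lambda cv\big),
$$
and let $h_2=h\otimes1+1\otimes h$. Write $a_i^*(u)=a^*(u(r-i)Y_i)$ for $i=1,2$. The assignments
$$
u\otimes w\mapsto e_0\otimes a_1^*(u)a_2^*(w)\Omega,\qquad
e\otimes w\mapsto e_1\otimes a_2^*(w)\Omega,\qquad
u\otimes e\mapsto e_2\otimes a_1^*(u)\Omega
$$
identify $(e\otimes e)^\perp$ with a reducing subspace of $H_\lambda$. Applying $H_\lambda$ to these three kinds of vectors shows that $H_\lambda-3$ acts there as the compression of $h_2$.

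Let $f=e\otimes\chi$, $g=\chi\otimes e$ and $o=e\otimes e$. The images of $f$ and $g$ lie in the range of $P_s$. With $G=(h_2-iy)^{-1}$, the formula for the resolvent of a compression gives
$$
\langle g,R_\lambda(3+iy)f\rangle=\langle g,Gf\rangle-\frac{\langle g,Go\rangle\langle o,Gf\rangle}{\langle o,Go\rangle}.\tag{7}
$$

The operator $h$ is real and anticommutes with the symmetry $(c,u(p))\mapsto(-c,u(-p))$. Hence
$$
\langle e,e^{-i\tau h}e\rangle=A(\tau),\qquad
\langle e,e^{-i\tau h}\chi\rangle=\langle\chi,e^{-i\tau h}e\rangle=-iB(\tau),
$$
with $A$ and $B$ real. Write $\mathcal L_y(w)=\int_0^\infty e^{-y\tau}w(\tau)\,d\tau$. Since $G=i\int_0^\infty e^{-y\tau}e^{-i\tau h_2}d\tau$, formula (7) becomes
$$
\Phi(y):=i\langle g,R_\lambda(3+iy)f\rangle=\mathcal L_y(B^2)-\frac{\mathcal L_y(AB)^2}{\mathcal L_y(A^2)}.\tag{8}
$$

*The function $B$.* Solve $(h-\zeta)(c,u)=(0,\chi)$ for $\operatorname{Im}\zeta>0$, using that $v\chi/p$ and $v^2/p$ are odd and integrable. This gives
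$$
\int_0^\infty e^{i\zeta\tau}B(\tau)\,d\tau=\langle e,(h-\zeta)^{-1}\chi\rangle
=\lambda\int\frac{v\chi\,dp}{p(p-\zeta)}\ \Big/\ \Big(1+\lambda^2\int\frac{v^2\,dp}{p(p-\zeta)}\Big).
$$
The function $v^2/p$ is Hölder continuous with compact support, so its Cauchy integral is bounded. For small $\lambda$, the denominator therefore has modulus between $1/2$ and $2$.

Since $v\chi/p\in L^2$, the numerator belongs to the Hardy space of the upper half-plane. By the Paley–Wiener theorem, $B\in L^2(0,\infty)$. At $\zeta=iy$ the numerator equals $\lambda\int v\chi\,(p^2+y^2)^{-1}dp$. So, for fixed small $\lambda\ne0$, there is $c>0$ with
$$
|\mathcal L_y(B)|\ge c\,y^{\gamma-1}\qquad\text{for small }y.\tag{9}
$$

*The limit of $\Phi$.* The vector $(1,-\lambda v/p)$ lies in $\ker h$ and is not orthogonal to $e$. Thus $y\mathcal L_y(A)$ has a positive limit as $y\downarrow0$. By Cauchy–Schwarz, $\mathcal L_y(A^2)\ge y\mathcal L_y(A)^2\ge c'/y$ for small $y$.

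On the other hand, $|A|\le1$ and $B\in L^2$ give $\mathcal L_y(AB)=o(y^{-1/2})$. The quotient in (8) therefore tends to $0$, and $\Phi(0+)=\int_0^\infty B^2$. As that quotient is nonnegative,
$$
\Phi(0+)-\Phi(y)\ge\int_0^\infty(1-e^{-y\tau})B^2\,d\tau\ge\frac12\int_{1/y}^\infty B^2\,d\tau.\tag{10}
$$

*Conclusion.* By Theorem B, $\langle g,R_\lambda(z)f\rangle$ is continuous up to the real axis near $3$. Suppose its boundary values were Hölder continuous of order $\theta$ there. Near $3$, it is the Poisson integral of a compactly supported $\theta$-Hölder function, plus a harmonic function that vanishes on the axis and so is smooth by reflection. Hence $\Phi(0+)-\Phi(y)=O(y^\theta)$.

By (10), $\int_T^\infty B^2=O(T^{-\theta})$, and so $\int_T^{2T}|B|=O(T^{(1-\theta)/2})$. Summing over dyadic $T$ gives $\mathcal L_y(|B|)=O(y^{(\theta-1)/2})$. Together with (9), this forces $\theta\le2\gamma-1$, contrary to the choice of $\gamma$. ∎
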